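\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mh}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\inp}[2]{\langle #1 , #2 \rangle}

\begin{document}

\begin{center}
{\LARGE \textbf{Tempered modules of graded Hecke algebras\\[1mm]
and representations of Weyl groups}}\\[6mm]
Claude. Autonomous unpublished manuscript\\[10mm]
\end{center}
\textbf{Abstract.}\\
Let $\mh H$ be a graded Hecke algebra with real parameters. Solleveld showed that
restriction to the Weyl group turns the irreducible tempered $\mh H$-modules with real
central character into a basis of the rational representation ring. We give a short,
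self-contained and algebraic proof of this theorem. It allows any finite group of diagram
automorphisms, and it treats all root systems at once, crystallographic or not.

The proof works with traces on $\mh H$. It needs neither cyclic homology nor harmonic
analysis, and no information about discrete series.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $R$ be a root system in a Euclidean space $\mf a$, let $W$ be its Weyl group and let $S$
be the algebra of complex polynomial functions on $\mf a$. Lusztig's graded Hecke algebra
\cite{Lus} arises from $W \ltimes S$ when the commutation rule between $W$ and $S$ is deformed
with parameters $k_\alpha$. We extend it by a finite group $\Gamma$ of diagram automorphisms,
possibly trivial, and call the result $\mh H$. This algebra contains the group
$G = \Gamma \ltimes W$, so its modules can be restricted to $G$.

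Let $\Irr_0 (\mh H)$ be the set of isomorphism classes of irreducible tempered
$\mh H$-modules with real central character. For $k = 0$ these are just the irreducible
representations of $G$. The main result of Solleveld's paper
\cite[Theorems 0.2 and 6.5.c]{Sol1} describes what remains of this when $k \neq 0$.
We will give a new proof of it.

\begin{thm}\label{thm:0.1} (See Theorem \ref{thm:main}.)\\
For every root system $R$ and all real parameters $k_\alpha$, the restrictions $V|_G$ with
$V \in \Irr_0 (\mh H)$ are a basis of the rational representation ring $R(G) \otimes_\Z \Q$.
\end{thm}

In \cite{Sol1} the root system is crystallographic, and the theorem is obtained by computing
the periodic cyclic homology of $\mh H$ twice. One of the two computations uses the homology
theory of finite type algebras, sheaf cohomology and topological $K$-theory. It also needs the
description of the dual of $\mh H$ from \cite{Sol2}, including the finiteness of the discrete
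series and the completeness of the intertwining operators.

For parameters of geometric origin the result follows from Lusztig's classification
\cite[Corollary 3.6]{Ciu1}. In type $C_n$ with generic parameters there is another geometric
proof of the linear independence \cite[Corollary 4.20]{CiKa}. The work closest to ours is that
of Ciubotaru and He \cite{CiHe}. For crystallographic $R$ and cyclic $\Gamma$ they find a basis
of the cocenter $\mh H / [\mh H,\mh H]$, and they prove that characters separate its elements.
In particular the restrictions of all finite dimensional modules span $R(G) \otimes_\Z \Q$.
The elliptic modules that this requires are constructed case by case.

Two arguments allow us to do without these tools.
\begin{itemize}
\item The algebra $\C [G]$ is spanned by idempotents, and on the idempotents of a finite
dimensional algebra every trace agrees with a combination of characters. So instead of
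constructing enough modules, we only need enough traces. These are supplied by a small Koszul
computation.
\item Suppose that a nonzero combination of characters from $\Irr_0 (\mh H)$ vanishes on $G$.
On the first layer of the cocenter where it is nonzero, its exponents in the directions $\xi$
and $-\xi$ turn out to be opposite. By temperedness both are $\leq 0$. Hence they are zero,
which leads to a contradiction.
\end{itemize}
We have not seen either argument applied to Theorem \ref{thm:0.1}, although traces of
idempotents are a familiar tool for $p$-adic groups and affine Hecke algebras
\cite{Dat,Ciu2}. The remaining steps adapt known ideas, chiefly from
\cite{BaMo,BDK,CiHe,Eve,Sol1}. We credit them where they occur and prove them in the form that
we need. Apart from the existence of $\mh H$, only textbook results are assumed. We do not
recover the higher homology groups computed in \cite{Sol1}, and we do not address the integral
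refinements of Theorem \ref{thm:0.1} studied in \cite{Sol3}.

The paper is organized as follows. Section \ref{sec:1} contains the definitions and a formula
for induced characters. In Section \ref{sec:2} we prove two facts about the cocenter. The
spanning half of Theorem \ref{thm:0.1} is the subject of Section \ref{sec:3}, and the linear
independence that of Section \ref{sec:4}.

\section{Graded Hecke algebras}
\label{sec:1}

We fix the following data:
\begin{itemize}
\item a finite dimensional Euclidean space $\mf a$,
\item a reduced root system $R \subset \mf a$, with Weyl group $W$, basis $\Pi$ and positive
roots $R^+$,
\item a finite group $\Gamma$ which acts orthogonally on $\mf a$ and preserves $\Pi$,
\item a function $k : R \to \R$ which is invariant under $G := \Gamma \ltimes W$.
\end{itemize}
Here $R$ need not be crystallographic or span $\mf a$, and $\Gamma$ need not act faithfully.
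We extend the inner product bilinearly to $\mf t = \mf a \oplus i \mf a$ and use it to identify
$\mf t$ with its dual, so that $\alpha^\vee = 2 \alpha / \inp{\alpha}{\alpha}$. Let $S$ be the
symmetric algebra of $\mf t$, and let $S(L)$ be the unital subalgebra generated by a subspace
$L \subset \mf a$. The action of $g \in G$ on $p \in S$ is written as $g(p)$, and $\mf a^g$ is
the space of $g$-fixed vectors.

The extended graded Hecke algebra $\mh H$ is the vector space $\C [G] \otimes S$, with $\C [G]$
and $S$ as subalgebras and with the relations
\begin{equation}\label{eq:cross}
p \, s_\alpha - s_\alpha \, s_\alpha (p) = k_\alpha \frac{p - s_\alpha (p)}{\alpha} , \qquad
\gamma \, p \, \gamma^{-1} = \gamma (p)
\end{equation}
for $p \in S$, $\alpha \in \Pi$ and $\gamma \in \Gamma$. (In \cite{Sol1} our $G$ and $\mh H$ are
called $W'$ and $\mh H'$.) The degree in $S$ filters $\mh H$, and $\gr \mh H = G \ltimes S$.
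By \eqref{eq:cross} the algebra $Z := S^G$ is central. By the Hilbert--Noether theorem $Z$ is a
finitely generated algebra and $\mh H$ is a finitely generated $Z$-module. In particular
irreducible $\mh H$-modules have finite dimension. From now on all modules over $\mh H$ and over
the subalgebras $\mh H_\nu$ below are finite dimensional.

The character of a module $V$ is $\chi_V (h) = \operatorname{tr}(h,V)$. Its weights are the joint
eigenvalues $\mu \in \mf t$ of $S$, counted with algebraic multiplicity. They are permuted by
$\Gamma$. If $V$ is irreducible, then $Z$ acts by scalars, so the weights lie in one $G$-orbit,
the central character of $V$. Consider the mutually polar cones
\[
\mf a^+ = \{ \xi \in \mf a : \inp{\xi}{\alpha} \geq 0 \;\; \forall \alpha \in \Pi \} , \qquad
\mf a^- = \sum\nolimits_{\alpha \in \Pi} \R_{\leq 0} \, \alpha .
\]
A module is tempered if the real parts of its weights lie in $\mf a^-$, and a central character
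is real if it is contained in $\mf a$. Thus
\[
\Irr_0 (\mh H) = \{ \text{irreducible $\mh H$-modules with all weights in } \mf a^- \} / \cong .
\]

It is convenient to have a name for the conjugates in $\mh H$ of the elements of $\mf a^+$.
For $\xi \in \mf a$ we put
\[
D_\xi = \xi + \sum_{\alpha \in R^+} c_\alpha (\xi) s_\alpha , \qquad
c_\alpha (\xi) = k_\alpha \max \big( 0, - \inp{\xi}{\alpha^\vee} \big) .
\]
Then $D_\xi = \xi$ for $\xi \in \mf a^+$. The next lemma restates the usual formula for
$w \xi w^{-1}$, compare \cite[Section 1]{Opd}.

\begin{lem}\label{lem:D}
We have $g D_\xi g^{-1} = D_{g(\xi)}$ for all $g \in G$ and $\xi \in \mf a$. On any
$V \in \Irr_0 (\mh H)$ the eigenvalues of $D_\xi$ are real and $\leq 0$.
\end{lem}
\emph{Proof.}
The formula is clear for $g \in \Gamma$. A simple reflection $s = s_\beta$ permutes
$R^+ \setminus \{\beta\}$, so for $g = s$ it follows from
\[
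s \, \xi \, s = s(\xi) + k_\beta \inp{\xi}{\beta^\vee} s \quad \text{and} \quad
k_\beta \inp{\xi}{\beta^\vee} + c_\beta (\xi) = c_\beta (s(\xi)) .
\]
These elements generate $G$. Hence $D_\xi$ is conjugate to an element of $\mf a^+$, which gives
the second claim. $\qquad \Box$
\\[2mm]

Let $\nu \in \mf a^+$ and $P_\nu = \{ \alpha \in \Pi : \alpha \perp \nu \}$. Recall that
$\mf a^+$ meets every $W$-orbit in $\mf a$ exactly once, and that the stabilizer $W_\nu$ is
generated by the $s_\alpha$ with $\alpha \in P_\nu$ \cite[Theorem 1.12]{Hum}. As $\Gamma$
preserves $\mf a^+$, it follows that
\[
G (\nu) \cap \mf a^+ = \Gamma (\nu) \quad \text{and} \quad G_\nu = \Gamma_\nu \ltimes W_\nu .
\]
Hence $\mh H_\nu := \C [G_\nu] \otimes S$ is a subalgebra of $\mh H$, and the space
$\mf a^{G_\nu}$, which contains $\nu$, is central in $\mh H_\nu$. We choose a set $G^\nu \ni 1$
of representatives for $G / G_\nu$ such that $u (P_\nu) \subset R^+$ for all $u \in G^\nu$.
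This is possible because the shortest element of any coset in $W / W_\nu$ has that property.
An $\mh H_\nu$-module $U$ gives an induced module
\[
I_\nu (U) = \mh H \otimes_{\mh H_\nu} U = \bigoplus\nolimits_{u \in G^\nu} u \otimes U .
\]
For $\lambda \in \C \nu$ we obtain another $\mh H_\nu$-module $U[\lambda]$ by keeping the action
of $G_\nu$ and letting $x \in \mf t$ act as $x + \inp{x}{\lambda}$. This shifts the weights by
$\lambda$, while
\begin{equation}\label{eq:twist}
I_\nu (U[\lambda]) |_G = I_\nu (U) |_G .
\end{equation}
Part a) of the following lemma is well known \cite[Theorem 6.4]{BaMo}, and part b) is an instance
of Mackey's formula.

\begin{lem}\label{lem:ind}
Let $\nu \in \mf a^+$ and $L = \mf a^{G_\nu}$, and let $U$ be an $\mh H_\nu$-module.
\begin{description}
\item[a)] The weights of $I_\nu (U)$, with multiplicity, are the $u (\mu)$, where $u \in G^\nu$
and $\mu$ is a weight of $U$.
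\item[b)] Let $g \in G$ with $\dim \mf a^g \leq \dim L$. For all $\xi \in \mf a^g$ and $m \geq 0$
\[
\chi_{I_\nu (U)} \big( g D_\xi^m \big) = \sum_{u \in G / G_\nu \,:\, u(L) = \mf a^g}
\chi_U \big( (u^{-1} g u) \, u^{-1}(\xi)^m \big) .
\]
\end{description}
\end{lem}
\emph{Proof.}
Take any $\xi \in \mf a$ and call $\inp{\xi}{u(\nu)}$ the height of the summand $u \otimes U$.
With $\eta = u^{-1}(\xi)$ we have $D_\xi u = u D_\eta$. The terms of $D_\eta$ outside
$\mh H_\nu$ are multiples of reflections $s_\alpha$ with
$\inp{\eta}{\alpha} < 0 < \inp{\nu}{\alpha}$. For these
\[
\inp{\xi}{u s_\alpha (\nu)} = \inp{\eta}{\nu} - \inp{\nu}{\alpha^\vee} \inp{\eta}{\alpha}
> \inp{\xi}{u (\nu)} .
\]
So $D_\xi$ is the sum of a block diagonal operator and an operator which strictly increases the
height. If $\inp{\eta}{\alpha} \geq 0$ for all $\alpha \in P_\nu$, then no reflection in $G_\nu$
occurs in $D_\eta$, and the diagonal block on $u \otimes U$ is the action of $\eta$ on $U$.\\
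a) For $\xi \in \mf a^+$ this condition holds for every $u \in G^\nu$. Hence the eigenvalues of
$\xi = D_\xi$ are the numbers $\inp{\xi}{u(\mu)}$. As $\mf a^+$ has nonempty interior, this
determines the weights.\\
b) The element $g$ permutes the summands and preserves their heights. So the trace of
$g D_\xi^m$ only involves the diagonal blocks of $D_\xi$, and only the summands with
$u^{-1} g u \in G_\nu$. This condition means that $u (L) \subset \mf a^g$, which by the
assumption on dimensions means that $u(L) = \mf a^g$. Then $\eta \in L$ is orthogonal to $P_\nu$,
so the diagonal block is $\eta$. The resulting term depends only on $u G_\nu$, because $L$ is
fixed by $G_\nu$ and central in $\mh H_\nu$. $\qquad \Box$

\section{The cocenter}
\label{sec:2}

Every subspace $\mf a^g$ is covered by finitely many closed Weyl chambers, so one of them contains
a nonempty open subset of $\mf a^g$. We can therefore choose representatives $L_1, \ldots, L_r$
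for the $G$-orbits in $\{ \mf a^g : g \in G \}$ such that $L_i \cap \mf a^+$ has nonempty interior
in $L_i$. We order them so that
\[
\dim L_1 \leq \cdots \leq \dim L_r .
\]
Pick $\nu_i \in L_i \cap \mf a^+$ outside all those $\mf a^g$ that do not contain $L_i$. Then
$G_{\nu_i}$ is the pointwise stabilizer of $L_i$, and its space of fixed vectors is $L_i$.
In particular $S(L_i)$ is central in $\mh H_{\nu_i}$. Put
\begin{equation}\label{eq:B}
B_i = \bigoplus_{g \,:\, \mf a^g = L_i} g \, S (L_i) =
\operatorname{span} \{ g \, \xi^m : \mf a^g = L_i ,\, \xi \in L_i \cap \mf a^+ ,\, m \geq 0 \} .
\end{equation}
Averaging over $N_i = \{ u \in G : u (L_i) = L_i \}$ defines a projection
\[
\pi_i : B_i \to B_i , \qquad
\pi_i (g \, p) = \frac{1}{|N_i|} \sum_{u \in N_i} (u^{-1} g u) \, u^{-1}(p) .
\]
The spanning set in part a) below is essentially that of \cite{CiHe}. For part b) we lift cycles
from $\gr \mh H$ to $\mh H$, an idea taken from the proof of \cite[Theorem 3.4]{Sol1}. We only
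need it for 1-cycles, which can be written down by hand.

\begin{prop}\label{prop:cocenter}
\begin{description}
\item[a)] $\mh H = [\mh H ,\mh H] + \pi_1 (B_1) + \cdots + \pi_r (B_r)$.
\item[b)] The center of $\C [G]$ meets $[\mh H ,\mh H]$ only in $0$.
\end{description}
\end{prop}
\emph{Proof.}
Let $G$ act on $\mh H$ by conjugation and diagonally on $\mh H \otimes \mf t$. Denote the
spaces of coinvariants by $A = \mh H / [\C [G], \mh H]$ and $C$, respectively. Since
$u x u^{-1} - u(x) \in \C [G]$ for $u \in G$ and $x \in \mf t$, there is a well-defined map
\[
\partial : C \to A , \qquad h \otimes x \mapsto [h,x] .
\]
Its cokernel is $\mh H / [\mh H,\mh H]$, because $G$ and $\mf t$ generate $\mh H$ and
$[h,ab] = [ha,b] + [bh,a]$. We give $h \otimes x$ degree $\deg h + 1$, so that $\partial$
respects the filtrations. Taking $G$-coinvariants is an exact functor. Hence $\gr \partial$, its
kernel and its cokernel are obtained by taking coinvariants from
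\[
\partial_0 : \gr \mh H \otimes \mf t \to \gr \mh H , \qquad
g p \otimes x \mapsto [gp,x] = g \, p \, (x - g^{-1}(x))
\]
and its kernel and cokernel.

We can analyse $\partial_0$ for one $g$ at a time. Let $x_1, \ldots, x_n$ be a basis of $\mf t$
with $g^{-1}(x_j) = \zeta_j x_j$, where $\zeta_j \neq 1$ precisely for $j \leq l$. Then
$\partial_0 (g p \otimes x_j) = (1 - \zeta_j) g p x_j$. Consequently:
\begin{itemize}
\item[(i)] the cokernel of $\partial_0$ is spanned by the $g p$ with $p \in S(\mf a^g)$,
\item[(ii)] the kernel of $\partial_0$ is spanned by the elements
$[h,x] \otimes y - [h,y] \otimes x$, together with the $g p \otimes x$ for $p \in S(\mf a^g)$
and $x \in \mf a^g$.
\end{itemize}
To see (ii), take $h = gp$, $x = x_i$ and $y = x_j$. For $i,j \leq l$ we get the Koszul
relations, which span all $S$-linear relations between $x_1, \ldots, x_l$. For $i \leq l < j$ we
get a nonzero multiple of $g p x_i \otimes x_j$. Together with the elements of the second kind,
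the latter span $g S \otimes x_j$ for every $j > l$.

In the coinvariants we may conjugate $g$. So there, in both (i) and (ii), we only need the $g$
for which $\mf a^g$ is one of the $L_i$.\\
a) If $\mf a^g = L_i$ and $p \in S (L_i)$ is homogeneous, then $g p$ and $\pi_i (g p)$ have the
same class in $\gr A$. Now apply (i) and induction on the degree.\\
b) The expressions in (ii), with $h$ and $p$ homogeneous and $\mf a^g = L_i$, can also be read in
$\mh H \otimes \mf t$. They are then annihilated by $\partial$. For the first kind this holds
because $[[h,x],y] - [[h,y],x] = [h,[x,y]] = 0$, and for the second kind because $x$ is central
in $\mh H_{\nu_i}$. Thus every homogeneous element of $\ker (\gr \partial)$ lifts to
$\ker \partial$.

Let $f \in [\mh H,\mh H]$ be a central element of $\C [G]$. Write its class in $A$ as
$\partial c$, with $c$ of minimal degree. If $c \neq 0$, then $\deg c \geq 1$. As $f$ has
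degree $0$, the leading term of $c$ lies in $\ker (\gr \partial)$, and subtracting a lift
contradicts the minimality. So $c = 0$ and $f$ is zero in the coinvariants $A$. Being
$G$-invariant, $f$ itself is zero. $\qquad \Box$

\section{The span of the restrictions}
\label{sec:3}

First we show that $\mh H$ has enough modules, without constructing any.

\begin{prop}\label{prop:enough}
The restrictions to $G$ of the $\mh H$-modules span $R(G) \otimes_\Z \C$.
\end{prop}
\emph{Proof.}
The class functions on $G$ form the dual space of the center of $\C [G]$. So for a nonzero
central $f \in \C [G]$ we have to find a module $V$ with $\chi_V (f) \neq 0$.

By Proposition \ref{prop:cocenter}.b the image of $f$ in the finitely generated $Z$-module
$M = \mh H / [\mh H,\mh H]$ is nonzero. Let $\mf m \subset Z$ be a maximal ideal containing its
annihilator. Krull's intersection theorem says that every element of $\bigcap_n \mf m^n M$ is
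annihilated by an element of $1 + \mf m$. Hence $f$ is nonzero in $M / \mf m^n M$ for some $n$.
In other words, the finite dimensional algebra $Q = \mh H / \mf m^n \mh H$ has a trace
$\tau : Q / [Q,Q] \to \C$ with $\tau (f) \neq 0$.

Let $V_1, \ldots, V_l$ be the irreducible $Q$-modules. As in any finite dimensional complex
algebra, there are primitive idempotents $e_1, \ldots, e_l$ with $\chi_{V_i}(e_j) = \delta_{ij}$,
and every idempotent is a sum of conjugates of these. Therefore $\tau$ and
$\sum_j \tau (e_j) \chi_{V_j}$ agree on all idempotents. But $f$ is a linear combination of
idempotents of $\C [G]$, so
\[
\sum\nolimits_j \tau (e_j) \chi_{V_j} (f) = \tau (f) \neq 0 . \qquad \Box
\]

Next we replace arbitrary modules by elements of $\Irr_0 (\mh H)$. The method is standard.
The first step below is the reduction to real central character \cite{Lus,BaMo}, and the second
is the part of the Langlands classification \cite{Eve,KrRa} that we need.

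\begin{prop}\label{prop:tempered}
For every $\mh H$-module $V$, the class of $V|_G$ in $R(G)$ is an integral linear combination of
restrictions of elements of $\Irr_0 (\mh H)$.
\end{prop}
\emph{Proof.}
At every stage we may pass to composition factors, so we assume that $V$ is irreducible.

\emph{Step 1: reduction to real weights.}
The imaginary parts of the weights of $V$ lie in one orbit $G (\nu)$, with $\nu \in \mf a^+$.
For $\eta \in G (\nu)$ let $V(\eta)$ be the sum of the generalized weight spaces whose weights
have imaginary part $\eta$. For $\alpha \in \Pi$ the relations \eqref{eq:cross} show that
$\iota = s_\alpha \cdot \alpha - k_\alpha \in \mh H$ satisfies
\[
p \, \iota = \iota \, s_\alpha (p) \quad (p \in S) \qquad \text{and} \qquad
\iota^2 = k_\alpha^2 - \alpha^2 .
\]
So $\iota$ maps $V(\eta)$ to $V(s_\alpha (\eta))$. If $s_\alpha (\eta) \neq \eta$ this map is
injective, because $k_\alpha$ is real and the eigenvalues of $\alpha$ on $V(\eta)$ are not.
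Also $\gamma V(\eta) = V (\gamma (\eta))$ for $\gamma \in \Gamma$. Hence all the $V(\eta)$ have
the same dimension.

We have $\inp{\nu}{\eta} < \| \nu \|^2$ for $\eta \in G(\nu) \setminus \{\nu\}$. Thus
$U := V(\nu)$ is a sum of generalized eigenspaces of the central element $\nu \in \mh H_\nu$, and
in particular it is an $\mh H_\nu$-module. The natural map $I_\nu (U) \to V$ is surjective
because $V$ is irreducible, and it is bijective because $\dim V = [G : G_\nu] \dim U$.
By \eqref{eq:twist} we may replace $V$ with $I_\nu (U[-i\nu])$, whose weights are real by
Lemma \ref{lem:ind}.a.

\emph{Step 2: reduction to weights in $\mf a^-$.}
For $\mu \in \mf a$ let $\mu^-$ be the nearest point of the cone $\mf a^-$. Then
$\mu^+ := \mu - \mu^-$ lies in the polar cone $\mf a^+$ and is orthogonal to $\mu^-$.
For irreducible $V$ with real weights $\mu$, let $d(V)$ be the maximum of the $\| \mu^+ \|$.
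For a fixed central character $d$ takes only finitely many values, so we can use induction on
$d(V)$. If $d(V) = 0$, then $V \in \Irr_0 (\mh H)$.

Otherwise let $\nu$ be one of the vectors $\mu^+$ of length $d(V)$, and let $U \neq 0$ be the
generalized eigenspace of $\nu$ in $V$ for the eigenvalue $\| \nu \|^2$. This is an
$\mh H_\nu$-module. Each of its weights $\mu$ satisfies
\[
\| \nu \|^2 = \inp{\nu}{\mu} \leq \inp{\nu}{\mu^+} \leq \| \nu \| \, \| \mu^+ \| \leq \| \nu \|^2 ,
\]
so $\mu^+ = \nu$. Then $\mu - \nu \in \mf a^-$ is orthogonal to $\nu$, so it is a nonpositive
combination of $P_\nu$. Hence
\begin{equation}\label{eq:cone}
u (\mu) - u(\nu) \in \mf a^- \qquad \text{for all } u \in G^\nu .
\end{equation}
By Lemma \ref{lem:ind}.a all composition factors of $I_\nu (U[-\nu])$ belong to
$\Irr_0 (\mh H)$. Let $K$ be the kernel of the surjection $I_\nu (U) \to V$.
By \eqref{eq:twist}
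\[
V |_G = I_\nu (U [-\nu]) |_G - K |_G \qquad \text{in } R(G) .
\]
Every weight of $K$ is of the form $\lambda = u(\mu)$ as in \eqref{eq:cone}, so the composition
factors of $K$ have the same central character as $V$. It remains to show that
$\| \lambda^+ \| < \| \nu \|$.

Suppose that $\| \lambda^+ \| \geq \| \nu \|$. From \eqref{eq:cone} we get
$\| \lambda^+ \|^2 = \inp{\lambda^+}{\lambda} \leq \inp{\lambda^+}{u(\nu)}$, which forces
$\lambda^+ = u(\nu)$. This vector lies in $G(\nu) \cap \mf a^+ = \Gamma (\nu)$. After moving
$\lambda$ by an element of $\Gamma$ we have $\lambda^+ = \nu$, so $\| \nu \|^2$ is an eigenvalue
of $\nu$ on $K$. On the other hand \eqref{eq:cone} gives
\[
\inp{\nu}{u(\mu)} \leq \inp{\nu}{u(\nu)} < \| \nu \|^2 \qquad
\text{for all } u \in G^\nu \setminus \{1\} .
\]
So this eigenvalue has multiplicity $\dim U$ in $I_\nu (U)$, just as in $V$, and it cannot occur
in $K$. This contradiction completes the induction. $\qquad \Box$

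\section{Linear independence}
\label{sec:4}

Let $\mc X$ be the complex span of the characters of all $\mh H$-modules. Let
$\mc X_i \subset \mc X$ be the span of the characters of the modules $I_{\nu_j}(U)$ with
$j \geq i$, so that $\mc X_{r+1} = 0$. The next proof uses restriction followed by induction, a
device of Bernstein, Deligne and Kazhdan \cite[Section 5]{BDK} which was carried over to graded
Hecke algebras in \cite[Section 4]{CiHe}.

\begin{lem}\label{lem:BDK}
Let $1 \leq i \leq r+1$. If $\chi \in \mc X$ vanishes on $\pi_j (B_j)$ for all $j < i$, then
$\chi \in \mc X_i$.
\end{lem}
\emph{Proof.}
We use descending induction on $i$. The case $i = r+1$ follows from
Proposition \ref{prop:cocenter}.a. For $i \leq r$ write $\chi = \sum_V z_V \chi_V$, regard each
$V$ as an $\mh H_{\nu_i}$-module and put
\[
\chi' = [N_i : G_{\nu_i}]^{-1} \sum\nolimits_V z_V \, \chi_{I_{\nu_i}(V)} \; \in \mc X_i .
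\]
We evaluate $\chi'$ with Lemma \ref{lem:ind}.b on the elements $g \xi^m = g D_\xi^m$ that span
$B_j$, see \eqref{eq:B}. For $j < i$ the sum in that lemma is empty, so $\chi'$ vanishes on $B_j$.
For $j = i$ it runs over $N_i / G_{\nu_i}$, so $\chi' = \chi \circ \pi_i$ on $B_i$.
As $\pi_i$ is a projection, $\chi - \chi'$ vanishes on $\pi_j (B_j)$ for all $j \leq i$.
By induction $\chi - \chi' \in \mc X_{i+1} \subset \mc X_i$. $\qquad \Box$

\begin{thm}\label{thm:main}
The family $( V|_G )_{V \in \Irr_0 (\mh H)}$ is a $\Q$-basis of $R(G) \otimes_\Z \Q$.
\end{thm}
\emph{Proof.}
It suffices to show that it is a $\C$-basis of $R(G) \otimes_\Z \C$. It spans by Propositions
\ref{prop:enough} and \ref{prop:tempered}. Let $\chi$ be a finite linear combination of characters
of elements of $\Irr_0 (\mh H)$, and suppose that $\chi$ vanishes on $G$. Characters of
inequivalent irreducible $\mh H$-modules are linearly independent, so we only have to prove that
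$\chi = 0$.

We show by induction on $i$ that $\chi$ vanishes on $B_i$. If it vanishes on $B_j$ for all
$j < i$, then $\chi \in \mc X_i$ by Lemma \ref{lem:BDK}. Take $g$ with $\mf a^g = L_i$ and
$\xi \in L_i \cap \mf a^+$. Since $\dim L_i \leq \dim L_j$ for $j \geq i$,
Lemma \ref{lem:ind}.b applies to all the characters that span $\mc X_i$. Its right hand side is a
homogeneous polynomial of degree $m$ on $\mf a^g$, so
\begin{equation}\label{eq:sym}
\chi \big( g D_\xi^m \big) = (-1)^m \chi \big( g D_{-\xi}^m \big) \qquad \text{for all } m \geq 0 .
\end{equation}
By Lemma \ref{lem:D} the elements $D_\xi$ and $D_{-\xi}$ both commute with $g$, and both have all
their eigenvalues in $\R_{\leq 0}$ on the modules that occur in $\chi$. When we compute the traces
on their generalized eigenspaces, \eqref{eq:sym} becomes an identity of finite sums
\[
\sum_{t \leq 0} a_t \, t^m = \sum_{t \leq 0} b_t \, (-t)^m \qquad \text{for all } m \geq 0 ,
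\]
with $a_t, b_t \in \C$ independent of $m$. The sequences $(t^m)_{m \geq 0}$ with $t \in \R$ are
linearly independent, so $a_t = 0$ for all $t < 0$. Taking $m = 0$ we then find
$a_0 = \chi (g) = 0$. Hence $\chi (g \xi^m) = \chi (g D_\xi^m) = 0$ for all $m$, and $\chi$
vanishes on $B_i$ by \eqref{eq:B}.

This completes the induction, and Proposition \ref{prop:cocenter}.a shows that
$\chi = 0$. $\qquad \Box$

\end{document}
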